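\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\Bbbk}
\newcommand{\unitobj}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Mod}{\mathfrak{M}}
\newcommand{\fd}{\mathtt{fd}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Existence of de-equivariantizations of tensor categories}
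\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the de-equivariantization of an arbitrary tensor category by a reduced affine group scheme is abelian and rigid.
  It is again a tensor category if the original one is Frobenius or has moderate growth.
  In characteristic zero, this covers all affine group schemes.
  Conversely, we show that rigidity can fail for every non-reduced affine algebraic group scheme.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Pi \to G$ be a quotient map of affine group schemes.
The representations of its kernel can be recovered from the inclusion $\Rep(G) \subset \Rep(\Pi)$: they are the modules over the coordinate algebra $\cO(G)$ in the category of $\Pi$-modules.
This rests on the faithful flatness of a commutative Hopf algebra over a Hopf subalgebra \cite{Tak72}.

The same construction makes sense for any tensor category $\cC$ which contains $\Rep(G)$ as a central subcategory (Definition~\ref{def:central}).
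The finitely presented $\cO(G)$-modules in $\Ind(\cC)$ form a monoidal category $\cC_G$, called the {\em de-equivariantization} of $\cC$ by $G$.
For finite groups, this is a basic tool in the theory of fusion categories \cite{Bru00,Mug00,DGNO10}.
For algebraic groups, it is how one passes from quantum groups at roots of unity to small quantum groups and to non-semisimple modular categories \cite{AG03,DEN18,GLO18,Neg21}.

However, the tensor product of $\cC_G$ is a priori only right exact, and it is not clear that $\cC_G$ is rigid or even abelian.
Negron \cite{Neg21} isolated two conditions, faithful flatness and local finiteness, which together say that $\cC_G$ is a tensor category.
Shibata and Shimizu \cite[Theorem 1.4]{SS} obtained an exact sequence $\Rep(G) \to \cC \to \cC_G$, and a criterion for $\cC$ to be Frobenius, under the hypothesis that $\cC_G$ is a tensor category.
They pointed out that this hypothesis is difficult to verify.

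We know of two earlier general results.
If $\cC$ is finite, then $\cC_G$ is a tensor category by the theorem of Coulembier, Stroi\'nski and Zorman that simple algebras in finite tensor categories are exact \cite{CSZ25}.
If $\cC$ is the category of comodules over a Hopf algebra containing $\cO(G)$ as a Hopf subalgebra, then the relevant statement is the faithful flatness of this extension.
It appears in \cite[Proposition 3.12]{AG03} over the complex numbers, and Skryabin \cite[Theorem 0.3]{Skr25} proved it for all geometrically reduced $G$.
The latter setting requires a fiber functor on $\cC$ which extends the usual one on $\Rep(G)$.

Our main result requires no fiber functor, no braiding and no condition on the size of $\cC$.
We work over an algebraically closed field.

\begin{theorem}[= Theorem~\ref{thm:rigid}]
  \label{thm:intro-1}
  Let $G$ be a reduced affine group scheme, and let $\Rep(G) \to \cC$ be a central embedding into a tensor category.
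  Then the tensor product of $\cO(G)$-modules in $\Ind(\cC)$ is exact, and $\cC_G$ is a rigid abelian monoidal category with simple unit object and finite-dimensional Hom spaces.
\end{theorem}

In characteristic zero, every affine group scheme is reduced by Cartier's theorem.
For $\cC_G$ to be a tensor category in the sense of \cite{EGNO15}, it remains to know that its objects have finite length.

\begin{theorem}[= Theorem~\ref{thm:length}]
  \label{thm:intro-2}
  In the situation of Theorem~\ref{thm:intro-1}, $\cC_G$ is a tensor category in each of the following cases:
  \begin{enumerate}
  \item[(a)] $\cC$ is Frobenius.
  \item[(b)] $\cC$ has moderate growth.
  \item[(c)] Every algebraic quotient of $G$ has solvable identity component.
  \end{enumerate}
\end{theorem}

Case (a) includes all semisimple tensor categories, whatever their growth.
Case (b) includes all tensor categories with a fiber functor.
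Whether the length is finite without any of (a)--(c) is not decided in this paper.
On the other hand, the condition on $G$ is the best possible:

\begin{theorem}[= Theorem~\ref{thm:dichotomy}]
  \label{thm:intro-3}
  For an affine algebraic group scheme $G$, the following are equivalent:
  \begin{enumerate}
  \item $G$ is reduced.
  \item $\cC_G$ is rigid for every central embedding $\Rep(G) \to \cC$.
  \item $\cC_G$ is a tensor category for every central embedding $\Rep(G) \to \cC$ such that $\cC$ has a fiber functor.
  \end{enumerate}
\end{theorem}

Thus the hypothesis of Shibata and Shimizu can fail in every positive characteristic.
For reduced $G$, it can be removed from their criterion:

\begin{theorem}[= Theorem~\ref{thm:Frobenius}]
  \label{thm:intro-4}
  In the situation of Theorem~\ref{thm:intro-1}, $\cC$ is Frobenius if and only if $\cO(G)$ is co-Frobenius and $\cC_G$ is a Frobenius tensor category.
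\end{theorem}

We also obtain a Clifford theorem (Theorem~\ref{thm:Clifford}) and extend the modularization of Brugui\`eres and M\"uger to infinite and non-semisimple braided tensor categories (Theorem~\ref{thm:modularization}).

The proof of Theorem~\ref{thm:intro-1} is homological.
For algebraic $G$, the Tor functors between $\cO(G)$-modules in $\Ind(\cC)$ vanish above the dimension of $G$.
The higher ones also vanish once either module is moved by a generic point of $G$.
This second fact is modelled on Kleiman's transversality theorem \cite{Kle74} in the homological form of Miller and Speyer \cite{MS08}.
The new step is to insert a generic translate of a non-zero class in $\Tor_d$ into the middle of that class.
Because the unit object is simple, the result is a non-zero class in $\Tor_{2d}$.
The largest $d$ with $\Tor_d \ne 0$ must therefore be zero.
The counterexamples in Theorem~\ref{thm:intro-3} are built on Skryabin's non-flat extensions of finite-dimensional Hopf algebras \cite{Skr25}.

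\subsection*{Organization of this paper}
Section~\ref{sec:prelim} sets up the de-equivariantization and shows that rigidity follows from the exactness of the tensor product.
Theorem~\ref{thm:intro-1} is proved in Section~\ref{sec:rigid}.

In Section~\ref{sec:length}, we prove Theorem~\ref{thm:intro-2} by bounding the multiplicity of the unit object in a free module.
In the Frobenius case, a projective object gives the bound.
In the other cases, we pass through modules equivariant under a Borel subgroup.

Section~\ref{sec:non-reduced} contains the construction for Theorem~\ref{thm:intro-3}, and Section~\ref{sec:applications} contains the applications.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic notation}

The base field $\bfk$ is algebraically closed.
An affine group scheme is {\em algebraic} if it is of finite type.
Every affine group scheme $G$ is the limit of its algebraic quotients, and these are reduced if $G$ is.
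We write $\Rep(G)$ for the category of finite-dimensional representations.
For a coalgebra $C$, the symbols $\Mod^C$ and $\Mod^C_{\fd}$ stand for the categories of all and of finite-dimensional right $C$-comodules.

The length of an object $M$ of an abelian category is denoted by $\ell(M)$.
If $S$ is simple, then $[M:S]$ is the supremum, over all finite filtrations of $M$, of the number of factors isomorphic to $S$.
Both numbers may be infinite.
They are additive on short exact sequences by Schreier's refinement theorem.

Our conventions on tensor categories are those of \cite{EGNO15,SS}.
Thus a {\em tensor category} is a locally finite abelian rigid monoidal category with bilinear tensor product and simple unit object $\unitobj$.
A left dual $X^{\vee}$ comes with an evaluation $X^{\vee} \otimes X \to \unitobj$.
A tensor category $\cC$ is {\em Frobenius} if it has a non-zero projective object, in which case it has enough projective objects \cite[Theorem 5.7]{SS23}.
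It has {\em moderate growth} if, for each $X \in \cC$, there is a constant $\gamma$ with $\ell(X^{\otimes n}) \le \gamma^n$ for all $n$.

As a linear category, $\cC$ is equivalent to $\Mod^C_{\fd}$ for some coalgebra $C$, and its ind-completion $\Ind(\cC)$ is $\Mod^C$.
The tensor product of $\Ind(\cC)$ is exact and cocontinuous.
When an ordinary algebra or a group scheme acts on an object of $\Ind(\cC)$, its Tor objects and its invariants can be computed on the underlying vector space of the $C$-comodule.

\subsection{Rigidity from exactness}

The following lemma is standard in substance.
We include the proof since it is used for several different categories.

\begin{lemma}
  \label{lem:exact-rigid}
  Let $\cE$ be a Grothendieck category with a monoidal structure which is exact and cocontinuous in each variable.
  Suppose that $\unitobj$ is simple and finitely presented, and that $\cE$ is generated by objects having left and right duals.
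  \begin{enumerate}
  \item[(a)] The finitely presented objects form a rigid abelian monoidal subcategory of $\cE$.
    Finitely generated subobjects of finitely presented objects are finitely presented.
  \item[(b)] If $M$ is finitely presented, then $\ell(M) \le [M^{\vee} \otimes M : \unitobj]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) An object with a dual on either side is finitely presented, because $\unitobj$ is.
  Hence every finitely presented object is the cokernel of a morphism between objects with both duals.

  Let $f: P \to Q$ be a morphism between objects with left duals, and put $M = \Coker(f)$ and $M' = \Ker(f^{\vee})$.
  The evaluation of $Q$ induces $e: M' \otimes M \to \unitobj$.
  Since $L \otimes (-)$ is exact, the map
  \begin{equation*}
    \Hom(N, L \otimes M') \to \Hom(N \otimes M, L), \quad h \mapsto (\id_L \otimes e)(h \otimes \id_M)
  \end{equation*}
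  is obtained by taking kernels from the corresponding bijections for $Q$ and $P$.
  It is therefore bijective for all $N$ and $L$, which means that $M'$ is a left dual of $M$.
  Right duals are treated symmetrically.

  So the finitely presented objects form a rigid monoidal subcategory.
  Each of its morphisms is of the form $f^{\vee}$, and we have just seen that $\Ker(f^{\vee}) = \Coker(f)^{\vee}$ is finitely presented.
  Thus the subcategory is closed under kernels, cokernels and images.
  This proves (a).

  (b) From a strictly increasing chain of subobjects of $M$, we obtain one of the same length consisting of finitely generated subobjects.
  So it suffices to bound the number $r$ of factors $L_1, \dots, L_r$ in a filtration of $M$ with non-zero finitely presented factors.
  By duality and exactness, $M^{\vee} \otimes M$ has a filtration with factors $L_i^{\vee} \otimes L_j$.
  The evaluation $L_i^{\vee} \otimes L_i \to \unitobj$ is non-zero, hence epic.
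  Therefore $r \le [M^{\vee} \otimes M : \unitobj]$.
\end{proof}

\subsection{Central embeddings}

\begin{definition}
  \label{def:central}
  A {\em central embedding} is a fully faithful tensor functor $\Rep(G) \to \cC$ whose essential image is closed under subobjects, together with a lift to a braided tensor functor from $\Rep(G)$ to the Drinfeld center $\cZ(\cC)$.
\end{definition}

\begin{remark}
  In \cite{SS}, closure under subobjects is not part of the definition.
  It is, however, necessary for the unit object of $\cC_G$ to be simple, and it does not follow from full faithfulness.
  Restriction from $SL_2$ to a Borel subgroup is an example.
\end{remark}

We fix a central embedding and regard $\Rep(G)$ as a subcategory of $\cC$.
Let $A \in \Ind(\Rep(G))$ be the algebra of functions on $G$, with $G$ acting by right translations.
We reserve the symbol $\cO(G)$ for the ordinary algebra.
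As explained in \cite[Section 5.2]{SS}, $A$ is a commutative algebra in $\cZ(\Ind(\cC))$.
The half-braiding makes every right $A$-module a bimodule, and
\begin{equation*}
  \cA := \Ind(\cC)_A
\end{equation*}
is a Grothendieck category with cocontinuous tensor product $\otimes_A$ and unit object $A$.
The free module functor
\begin{equation*}
  F: \Ind(\cC) \to \cA, \quad F(X) = X \otimes A
\end{equation*}
is exact and monoidal.
The objects $F(X)$ with $X \in \cC$ are finitely presented, have duals, and generate $\cA$.

\begin{definition}
  The {\em de-equivariantization} $\cC_G$ is the full subcategory of finitely presented objects of $\cA$.
\end{definition}

In \cite{SS}, finitely generated objects are used instead.
The two classes agree as soon as $F(X)$ has finite length for every $X \in \cC$.

\begin{lemma}
  \label{lem:basic}
  The object $A \in \cA$ is simple, and $\Hom_{\cA}(F(X), F(Y))$ is finite-dimensional for all $X, Y \in \cC$.
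\end{lemma}
\begin{proof}
  Every subobject of $A$ in $\Ind(\cC)$ lies in $\Ind(\Rep(G))$.
  A submodule of $A$ is therefore a $G$-stable ideal, and so it is $0$ or $A$.

  The Hom space in question is $\Hom_{\Ind(\cC)}(Z, A)$ with $Z = Y^{\vee} \otimes X$.
  Every morphism $Z \to A$ factors through the largest quotient $\overline{Z}$ of $Z$ lying in $\Rep(G)$.
  Hence this space has dimension $\dim \overline{Z}$.
\end{proof}

\subsection{Equivariant modules}
\label{subsec:equivariant}

Left translations give an action of $G$ on $A$ by automorphisms of algebras in $\cZ(\Ind(\cC))$.
Twisting the module structure by $g \in G(\bfk)$ thus defines a monoidal autoequivalence $M \mapsto {}^g M$ of $\cA$.

Let $H$ be a closed subgroup scheme of $G$.
An {\em $H$-equivariant module} is an object $M \in \cA$ with a coaction $M \to M \otimes_{\bfk} \cO(H)$ in $\Ind(\cC)$ for which $M \otimes A \to M$ is equivariant.
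These form a monoidal Grothendieck category $\cA^H$, and the forgetful functor $\cA^H \to \cA$ is exact, faithful and monoidal.
The unit object of $\cA^H$ is simple and finitely presented.
The objects $F(X) \otimes_{\bfk} E$, with $X \in \cC$ and $E \in \Rep(H)$, have duals and generate $\cA^H$.
Hence, if $\otimes_A$ is exact on $\cA$, then Lemma~\ref{lem:exact-rigid} applies to $\cA^H$ as well.

For $V \in \Rep(G)$, let $|V| \in \Rep(H)$ be its restriction.
The map which sends a function $\varphi: G \to V$ to the function $x \mapsto x \varphi(x)$ gives an isomorphism
\begin{equation}
  \label{eq:tensor-identity}
  F(X \otimes V) \cong F(X) \otimes_{\bfk} |V| \quad (X \in \cC)
\end{equation}
in $\cA^H$.

\subsection{Extension of scalars}

Let $\Omega$ be an algebraically closed extension of $\bfk$, and write $X_{\Omega} = X \otimes_{\bfk} \Omega$.
The objects of $\Ind(\cC) = \Mod^C$ equipped with an action of $\Omega$ form the category $\Mod^{C_{\Omega}}$, which is monoidal under $\otimes_{\Omega}$.
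Since $\bfk$ is algebraically closed, every object of this category is a filtered union of iterated extensions of objects $X_{\Omega}$ with $X \in \cC$.
Hence $\otimes_{\Omega}$ is exact, and $\cC_{\Omega} := \Mod^{C_{\Omega}}_{\fd}$ is a tensor category over $\Omega$ by Lemma~\ref{lem:exact-rigid}.

The subcategory $\Rep(G)$ consists of the comodules over a subcoalgebra of $C$.
So our central embedding extends to a central embedding $\Rep(G_{\Omega}) \to \cC_{\Omega}$.
Let $\cA_{\Omega}$ be the resulting category of modules.
The functor $\cA \to \cA_{\Omega}$, $M \mapsto M_{\Omega}$, is exact, faithful and monoidal.
In $\cA_{\Omega}$, we keep writing $\otimes_A$ for the tensor product.

\section{Rigidity of the de-equivariantization}
\label{sec:rigid}

\subsection{Tor functors and generic translates}

Every object of $\cA$ has a resolution by free modules $F(X)$ with $X \in \Ind(\cC)$.
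Tensoring with a free module on either side is exact.
We therefore have derived functors $\Tor_i(M, N) \in \cA$ of $\otimes_A$, computed by a free resolution of either variable, with the usual long exact sequences.

We call $P \in \cA$ {\em flat} if $P \otimes_A (-)$ is exact, or equivalently if $\Tor_1(P, -) = 0$.
Then $\Tor_i(M, N)$ can also be computed from any flat resolution of $M$.

In this subsection, $G$ is algebraic and $\cO = \cO(G)$.
For a point $h \in G(\Omega)$, let $\Omega_h$ be the field $\Omega$ viewed as an $\cO$-module through $h$.
The identity of $G$ is denoted by $e$.

For $f \in \cO$, the function $(x, y) \mapsto f(x y^{-1})$ is invariant under diagonal right translations.
It is thus a morphism $\tau(f): \unitobj \to A \otimes A$.
Given $M, N \in \cA$, we let $f$ act on the object $M \otimes N \in \Ind(\cC)$ by
\begin{equation*}
  M \otimes N \xrightarrow{\ \id \otimes \tau(f) \otimes \id \ } M \otimes A \otimes A \otimes N \longrightarrow M \otimes N,
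\end{equation*}
where the second arrow uses the right action on $M$ and the left action on $N$.
This makes $M \otimes N$ an $\cO$-module, naturally in $M$ and $N$.

\begin{lemma}
  \label{lem:Tor}
  There is an isomorphism $\Tor_i(M, N) \cong \Tor_i^{\cO}(M \otimes N, \bfk_e)$ in $\Ind(\cC)$.
  More generally, for $g \in G(\Omega)$, each of $\Tor_i({}^g M_{\Omega}, N_{\Omega})$ and $\Tor_i(M_{\Omega}, {}^g N_{\Omega})$ is isomorphic to $\Tor_i^{\cO}(M \otimes N, \Omega_h)$ with $h = g$ or $h = g^{-1}$.
\end{lemma}
\begin{proof}
  The map $\cO \otimes_{\bfk} A \to A \otimes A$, $f \otimes a \mapsto \tau(f)(1 \otimes a)$, is an isomorphism in $\Ind(\Rep(G))$.
  It is linear over $\cO$ and over the right-hand copy of $A$, and it identifies the multiplication of $A$ with evaluation at $e$.
  For a free module $P = F(X)$, it follows that
  \begin{equation*}
    P \otimes N \cong X \otimes (A \otimes A) \otimes_A N \cong \cO \otimes_{\bfk} (X \otimes N)
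  \end{equation*}
  is a free $\cO$-module.
  It also follows that the canonical map $P \otimes N \to P \otimes_A N$ identifies its target with $(P \otimes N) \otimes_{\cO} \bfk_e$.

  Let $P_{\bullet} \to M$ be a free resolution.
  The tensor product of $\Ind(\cC)$ is exact, so $P_{\bullet} \otimes N$ is a resolution of $M \otimes N$ by free $\cO$-modules.
  Applying $(-) \otimes_{\cO} \bfk_e$, we obtain $P_{\bullet} \otimes_A N$.
  This proves the first assertion.

  Twisting $M_{\Omega}$ or $N_{\Omega}$ by $g$ changes the action of $\cO_{\Omega}$ on $(M \otimes N)_{\Omega}$ by a left or right translation by $g^{\pm 1}$.
  The first assertion over $\Omega$ thus expresses the two objects in the second assertion as
  \begin{equation*}
    \Tor_i^{\cO_{\Omega}}((M \otimes N)_{\Omega}, \Omega_h) \cong \Tor_i^{\cO}(M \otimes N, \Omega_h)
  \end{equation*}
  with $h = g^{\pm 1}$.
\end{proof}

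\begin{lemma}
  \label{lem:generic}
  Suppose that $G$ is algebraic and reduced.
  \begin{enumerate}
  \item[(a)] $\Tor_i(M, N) = 0$ for all $M, N \in \cA$ and all $i > \dim G$.
  \item[(b)] Let $\Omega$ be an algebraic closure of the function field of the identity component of $G$, and let $g \in G(\Omega)$ be the generic point.
    Then
    \begin{equation*}
      \Tor_i({}^g M_{\Omega}, N_{\Omega}) = 0 = \Tor_i(M_{\Omega}, {}^g N_{\Omega})
    \end{equation*}
    for all $M, N \in \cA$ and all $i > 0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The group $G$ is smooth, so $\bfk_e$ has projective dimension $\dim G$ over $\cO$.
  For $h = g^{\pm 1}$, the map $\cO \to \Omega_h$ is a localization followed by a field extension, so it is flat.
  Both parts now follow from Lemma~\ref{lem:Tor}.
\end{proof}

\subsection{Exactness of the tensor product}

\begin{theorem}
  \label{thm:rigid}
  Let $G$ be a reduced affine group scheme, and let $\Rep(G) \to \cC$ be a central embedding into a tensor category.
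  Then $\otimes_A$ is exact in both variables, and $\cC_G$ is a rigid abelian monoidal category with simple unit object and finite-dimensional Hom spaces.
\end{theorem}
\begin{proof}
  We first prove the exactness of $\otimes_A$ when $G$ is algebraic.
  Let $d$ be the largest integer such that $\Tor_d$ is non-zero on $\cA_{\Omega}$ for some algebraically closed extension $\Omega$ of $\bfk$.
  It exists by Lemma~\ref{lem:generic}(a).
  Suppose that $d > 0$.
  After extending $\bfk$, we may assume that $\Tor_d(M, N) \ne 0$ for some $M, N \in \cA$.

  \medskip
  \underline{Step 1: a cycle defined on the unit object}.
  There is a non-zero morphism $F(X) \to \Tor_d(M, N)$ with $X \in \cC$.
  By duality, it gives a non-zero morphism from $A$ to
  \begin{equation*}
    F(X^{\vee}) \otimes_A \Tor_d(M, N) \cong \Tor_d(F(X^{\vee}) \otimes_A M, N).
  \end{equation*}
  Replacing $M$, we may assume that $\Hom_{\cA}(A, \Tor_d(M, N)) \ne 0$.
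  Choose an exact sequence
  \begin{equation*}
    0 \to P_d \xrightarrow{\ \partial \ } P_{d-1} \to \dotsb \to P_0 \to M \to 0
  \end{equation*}
  with $P_0, \dots, P_{d-1}$ free.
  By the maximality of $d$, the module $P_d$ is flat and remains so after any extension of scalars.
  We obtain a non-zero morphism
  \begin{equation*}
    \xi: A \to P_d \otimes_A N \quad \text{with} \quad (\partial \otimes_A \id_N) \circ \xi = 0.
  \end{equation*}
  Since $A$ is simple, $\xi$ is monic.
  Let $Q$ be its cokernel.

  \medskip
  \underline{Step 2: doubling the degree}.
  Take $\Omega$ and $g$ as in Lemma~\ref{lem:generic}(b).
  From now on we work in $\cA_{\Omega}$ and omit the subscript $\Omega$.
  Put
  \begin{equation*}
    M' = M \otimes_A {}^g M, \qquad N' = {}^g N \otimes_A N.
  \end{equation*}
  The total complex of $P_{\bullet} \otimes_A {}^g P_{\bullet}$ consists of flat modules.
  Its homology is $\Tor_{*}(M, {}^g M)$, which vanishes in positive degrees by Lemma~\ref{lem:generic}(b).
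  It is therefore a flat resolution of $M'$ of length $2d$.
  Consequently, $\Tor_{2d}(M', N')$ is the intersection of the kernels of the two morphisms out of
  \begin{equation*}
    P_d \otimes_A {}^g P_d \otimes_A {}^g N \otimes_A N
  \end{equation*}
  given by $\partial$ on the first factor and by ${}^g \partial$ on the second.

  Consider the composite
  \begin{equation*}
    \xi' : A \xrightarrow{\ \xi \ } P_d \otimes_A N
    \xrightarrow{\ \id \otimes_A {}^g \xi \otimes_A \id \ }
    P_d \otimes_A {}^g P_d \otimes_A {}^g N \otimes_A N.
  \end{equation*}
  The morphism given by $\partial$ kills $\xi'$, because it commutes with the insertion of ${}^g \xi$ and kills $\xi$.
  The morphism given by ${}^g \partial$ kills $\xi'$, because it kills ${}^g \xi$.
  Thus $\xi'$ factors through $\Tor_{2d}(M', N')$.

  \medskip
  \underline{Step 3: $\xi'$ is non-zero}.
  The morphism ${}^g \xi$ is monic with cokernel ${}^g Q$, and $\Tor_1({}^g Q, N) = 0$ by Lemma~\ref{lem:generic}(b).
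  Hence ${}^g \xi \otimes_A \id_N$ is monic.
  Since $P_d$ is flat, the second arrow in the definition of $\xi'$ is monic, and so $\xi' \ne 0$.
  We conclude that $\Tor_{2d}(M', N') \ne 0$, contrary to the choice of $d$.
  Therefore $d = 0$, and $\otimes_A$ is exact.

  \medskip
  For general $G$, the algebra $A$ is the directed union of the algebras $A'$ attached to the algebraic quotients $G'$ of $G$.
  Each $\Rep(G') \to \cC$ is a central embedding, and $M \otimes_A N = \varinjlim M \otimes_{A'} N$.
  Hence $\otimes_A$ is exact in this case too.

  By Lemmas~\ref{lem:exact-rigid} and \ref{lem:basic}, $\cC_G$ is rigid and abelian with simple unit object.
  Each of its objects is a quotient of some $F(X)$ and, by duality, a subobject of some $F(Y)$, with $X, Y \in \cC$.
  So its Hom spaces are finite-dimensional by Lemma~\ref{lem:basic}.
\end{proof}

\section{Finiteness of length}
\label{sec:length}

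Throughout this section, $G$ is reduced.
By Theorem~\ref{thm:rigid} and Lemma~\ref{lem:exact-rigid}(b), we have
\begin{equation}
  \label{eq:length-bound}
  \ell(F(X)) \le [F(X^{\vee} \otimes X) : A] \quad (X \in \cC),
\end{equation}
both in $\cA$ and in each of the categories $\cA^H$.
Our task is to bound the multiplicity of $A$ in a free module.

\subsection{Reduction to a Borel subgroup}

In this subsection and the next, $G$ is algebraic and $B$ is a Borel subgroup of its identity component.

\begin{lemma}
  \label{lem:Borel}
  Let $Y \in \cC$.
  If $F(Y)$ has finite length $r$ in $\cA^B$, then $[F(Y) : A] \le r$ in $\cA$.
\end{lemma}
\begin{proof}
  The forgetful functor $\cA^B \to \cA$ has the exact right adjoint $I(N) = N \otimes_{\bfk} \cO(B)$.
  Here $B$ acts on the second factor, and $A$ acts through its coaction $A \to A \otimes_{\bfk} \cO(B)$.
  The object $I(N)$ is naturally a module over the $B$-algebra $\cO(B)$.
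  If $N$ is equivariant, then the tensor identity identifies $I(N)$, as an $\cO(B)$-module, with the tensor product of $N \in \cA^B$ and the regular representation of $B$.

  Choose a finite-dimensional $B$-submodule $E_1 \subset \cO(B)$ which contains $1$ and generates the algebra, and let $E_j$ be its $j$-th power.
  For large $j$, the dimension of $E_j$ is a polynomial in $j$.
  By the Lie--Kolchin theorem, $E_j$ is filtered by one-dimensional representations, and tensoring with one of these is an autoequivalence of $\cA^B$.
  Hence $A \otimes_{\bfk} E_j$ and $F(Y) \otimes_{\bfk} E_j$ have lengths $\dim E_j$ and $r \dim E_j$ in $\cA^B$.

  Now suppose that we are given submodules
  \begin{equation*}
    N_1 \subset N_1' \subset N_2 \subset N_2' \subset \dotsb \subset N_m \subset N_m' \subset F(Y)
  \end{equation*}
  with $N_i'/N_i \cong A$.
  Applying $I$, we get a chain in $F(Y) \otimes_{\bfk} \cO(B)$ and $\cO(B)$-linear epimorphisms $p_i : I(N_i') \to A \otimes_{\bfk} \cO(B)$ with kernels $I(N_i)$.
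  Put
  \begin{equation*}
    J_{i,j} = I(N_i') \cap (F(Y) \otimes_{\bfk} E_j).
  \end{equation*}
  Since $A$ is finitely generated, there is an integer $c$ such that $p_i(J_{i,c})$ contains $A \otimes_{\bfk} 1$ for every $i$.
  Multiplying by $E_{j-c}$, we see that $p_i(J_{i,j})$ contains $A \otimes_{\bfk} E_{j-c}$.
  Comparing lengths gives
  \begin{equation*}
    m \dim E_{j-c} \le r \dim E_j \quad (j > c).
  \end{equation*}
  Letting $j \to \infty$, we obtain $m \le r$.
\end{proof}

\subsection{Sections on the flag variety}

The variety $B \backslash G$ is projective, though possibly disconnected.
Choose a one-dimensional representation $\lambda$ of $B$ whose associated line bundle on $B \backslash G$ is ample.
For $N \in \cA^B$, put
\begin{equation*}
  \Gamma_j(N) = (N \otimes_{\bfk} \lambda^{\otimes j})^B \in \Ind(\cC),
  \qquad R_j = \Gamma_j(A) \in \Rep(G).
\end{equation*}
The functor $\Gamma_j$ is left exact, and $\Gamma_j(F(Z)) = Z \otimes R_j$ for $Z \in \cC$.
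The algebra $R = \bigoplus_{j \ge 0} R_j$ is the section ring of our line bundle, and $\bigoplus_j \Gamma_j(N)$ is a graded $R$-module.
Replacing $\lambda$ by a power, we may assume that $R_1^{\otimes j} \to R_j$ is surjective for all $j \ge 1$.
If the identity component of $G$ is solvable, then $B \backslash G$ is finite and we take $\lambda$ to be trivial.

\begin{lemma}
  \label{lem:sections}
  Let $Z \in \cC$, and let $m$ be an integer with $m \le [F(Z) : A]$ in $\cA^B$.
  For all large $j$, the object $Z \otimes R_j$ has a filtration with at least $m$ factors isomorphic to $R_j$.
\end{lemma}
\begin{proof}
  By the left exactness of $\Gamma_j$, it is enough to prove the following: if $p: N \to A$ is an epimorphism in $\cA^B$, then $\Gamma_j(p)$ is an epimorphism for all large $j$.

  Choose a morphism $F(X) \otimes_{\bfk} E \to N$, with $X \in \cC$ and $E \in \Rep(B)$, whose composite with $p$ is non-zero.
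  For large $a$, the vector bundle associated with $E \otimes \lambda^{\otimes a}$ is generated by its space $V$ of global sections.
  This gives a surjection $|V| \to E \otimes \lambda^{\otimes a}$ of representations of $B$.
  By \eqref{eq:tensor-identity}, we obtain a morphism $F(X \otimes V) \to N \otimes_{\bfk} \lambda^{\otimes a}$ in $\cA^B$, that is, a morphism $X \otimes V \to \Gamma_a(N)$.
  Its composite with $\Gamma_a(p)$ is non-zero.

  The image of $\Gamma_a(p)$ is thus a non-zero subobject of $R_a$, and hence a $G$-submodule.
  Since $G$ acts transitively on $B \backslash G$, the sections in this submodule have no common zero.
  The ideal of $R$ which they generate therefore contains $R_j$ for all large $j$.
  This ideal lies in the image of $\bigoplus_j \Gamma_j(p)$.
\end{proof}

\subsection{The finiteness theorem}

To pass from algebraic groups to arbitrary affine group schemes, we need one more lemma.

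\begin{lemma}
  \label{lem:socle}
  Suppose that $G$ is algebraic, and let $Y \in \cC$ be simple.
  If $F(Y)$ has finite length in $\cA$, then it is semisimple.
\end{lemma}
\begin{proof}
  The elements of $G(\bfk)$ act on $F(Y)$ by semilinear automorphisms, so they preserve its socle $N \ne 0$.
  As $G$ is reduced, $N$ is a subobject of $F(Y)$ in $\cA^G$.
  By \eqref{eq:tensor-identity}, the category $\cA^G$ is generated by the objects $F(X)$ with $X \in \cC$.
  Hence $N^G \ne 0$.
  Since $N^G \subset F(Y)^G = Y$ and $Y$ is simple, we get $N^G = Y$, and so $N = F(Y)$.
\end{proof}

\begin{theorem}
  \label{thm:length}
  Let $G$ be a reduced affine group scheme, and let $\Rep(G) \to \cC$ be a central embedding into a tensor category.
  Assume one of the following:
  \begin{enumerate}
  \item[(a)] $\cC$ is Frobenius.
  \item[(b)] $\cC$ has moderate growth.
  \item[(c)] Every algebraic quotient of $G$ has solvable identity component.
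  \end{enumerate}
  Then $\cC_G$ is a tensor category, and it contains every finitely generated object of $\cA$.
\end{theorem}
\begin{proof}
  In view of Theorem~\ref{thm:rigid}, it suffices to show that $F(X)$ has finite length for every $X \in \cC$.

  \medskip
  \underline{Case (a)}.
  Let $P \to \unitobj$ be an epimorphism with $P \in \cC$ projective.
  Then $P$ is projective in $\Ind(\cC)$ \cite[Lemma 2.4]{SS23}, so $F(P)$ is projective in $\cA$.
  As $\Hom_{\cA}(F(P), A) \ne 0$, we have
  \begin{equation*}
    [F(Z) : A] \le \dim \Hom_{\cA}(F(P), F(Z)) < \infty \quad (Z \in \cC)
  \end{equation*}
  by Lemma~\ref{lem:basic}.
  Now apply \eqref{eq:length-bound}.

  \medskip
  \underline{Cases (b) and (c), with $G$ algebraic}.
  We first show that $[F(Z) : A]$ is finite in $\cA^B$ for every $Z \in \cC$.
  Let $m$ be an integer not exceeding this multiplicity, and take $j \ge 1$ as in Lemma~\ref{lem:sections}.

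  In case (c), we have $R_j = R_0$, and so $m \le \ell(Z \otimes R_0)$.
  In case (b), let $\gamma$ be a growth constant for $Z \oplus R_1$.
  By induction on $n$, the object $Z^{\otimes n} \otimes R_j$ has a filtration with at least $m^n$ factors isomorphic to $R_j \ne 0$.
  It is also a quotient of $(Z \oplus R_1)^{\otimes (n + j)}$.
  Hence $m^n \le \gamma^{n+j}$ for all $n$, and so $m \le \gamma$.
  In both cases the bound is independent of $j$, which proves the claim.

  By \eqref{eq:length-bound} in $\cA^B$, every $F(Y)$ with $Y \in \cC$ has finite length in $\cA^B$.
  By Lemma~\ref{lem:Borel}, $[F(Y) : A]$ is finite in $\cA$.
  By \eqref{eq:length-bound} in $\cA$, every $F(X)$ has finite length in $\cA$.

  \medskip
  \underline{Cases (b) and (c) in general}.
  Let $Y_1, \dots, Y_s$ be the composition factors of $X^{\vee} \otimes X$, listed with multiplicity.
  Let $G'$ be an algebraic quotient of $G$, with algebra $A' \subset A$ and free module functor $F'$.
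  Each $F'(Y_i)$ is semisimple by the previous case and Lemma~\ref{lem:socle}.
  Hence \eqref{eq:length-bound} gives
  \begin{equation*}
    \ell(F'(X)) \le \sum_{i=1}^s \dim \Hom_{\Ind(\cC)}(Y_i, A') \le \sum_{i=1}^s \dim \Hom_{\Ind(\cC)}(Y_i, A).
  \end{equation*}
  The right-hand side is finite and does not depend on $G'$.
  A finite strictly increasing chain of submodules of $X \otimes A$ remains strictly increasing after intersection with $X \otimes A'$, if $G'$ is large enough.
  So $\ell(F(X))$ satisfies the same bound.
\end{proof}

\section{Non-reduced group schemes}
\label{sec:non-reduced}

\subsection{Skryabin's Hopf algebra}

Let $L$ be a finite-dimensional Hopf algebra with antipode $S$, and let $W$ be a finite-dimensional left $L$-module.
Then $\End_{\bfk}(W)$ is a left $L$-module algebra under $a \triangleright \beta = a_{(1)} \beta S(a_{(2)})$, and its dual $D$ is a right $L$-module coalgebra.
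Skryabin \cite[Section 2]{Skr25} constructs a Hopf algebra $H(D, L)$ which is universal for a coalgebra map $\imath$ from $D$ and a Hopf algebra map $\jmath$ from $L$ satisfying
\begin{equation}
  \label{eq:Skryabin}
  \imath(c a) = \imath(c) \jmath(a) \quad (c \in D,\ a \in L).
\end{equation}
We use the following result.

\begin{lemma}[{\cite[Proposition 3.1]{Skr25}}]
  \label{lem:Skryabin}
  If $W$ has a direct summand which is free of rank one, then $\jmath: L \to H(D, L)$ is injective.
\end{lemma}

\subsection{Failure of rigidity}

\begin{theorem}
  \label{thm:dichotomy}
  For an affine algebraic group scheme $G$, the following are equivalent:
  \begin{enumerate}
  \item $G$ is reduced.
  \item $\cC_G$ is rigid for every central embedding $\Rep(G) \to \cC$.
  \item $\cC_G$ is a tensor category for every central embedding $\Rep(G) \to \cC$ such that $\cC$ has a fiber functor.
  \end{enumerate}
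\end{theorem}
\begin{proof}
  A tensor category with a fiber functor has moderate growth.
  So (1) implies (2) and (3) by Theorems~\ref{thm:rigid} and \ref{thm:length}.
  Conversely, suppose that $G$ is not reduced.
  We construct a central embedding into a tensor category $\cC$ with a fiber functor such that $\cC_G$ is not rigid.

  The characteristic is positive.
  Let $K = G_{\mathrm{red}}$, and let $G_r$ be a Frobenius kernel with $r$ so large that $G/G_r$ is reduced.
  Then $K$ maps onto $G/G_r$.
  Hence the multiplication map
  \begin{equation*}
    \widetilde{G} := G_r \rtimes K \to G
  \end{equation*}
  is a quotient map with finite kernel.

  \medskip
  \underline{Step 1: a Hopf algebra}.
  Let $L = \cO(G_r)$ and $W = L \oplus \bfk$, and define $D$ as above.
  As a right $L$-module, $D$ has the trivial module $\End_{\bfk}(\bfk)^*$ as a direct summand.

  The group $K$ acts on $L$ by conjugation, and compatibly on $W$ and $D$.
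  By universality, $K(\bfk)$ acts on $H(D, L)$ by Hopf algebra automorphisms.
  This action is rational, because $H(D, L)$ is generated as an algebra by $\jmath(L)$ and the spaces $S^i(\imath(D))$ with $i \ge 0$.

  Let $H$ be the direct limit of copies of $H(D, L)$ along the map $S^2$.
  This is a Hopf algebra with bijective antipode, on which $K$ acts rationally.
  As $S^2$ is the identity on $L$, Lemma~\ref{lem:Skryabin} shows that $L$ is a Hopf subalgebra of $H$.
  The map $\imath$ makes $D$ a right $H$-comodule.
  By \eqref{eq:Skryabin}, the action $D \otimes L \to D$ is $H$-colinear.

  \medskip
  \underline{Step 2: the tensor category}.
  Consider finite-dimensional right $H$-comodules $X$ with a left action of $L$ satisfying the Yetter--Drinfeld condition
  \begin{equation}
    \label{eq:YD}
    a_{(1)} x_{(0)} \otimes a_{(2)} x_{(1)} = (a_{(2)} x)_{(0)} \otimes (a_{(2)} x)_{(1)} a_{(1)}
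    \quad (a \in L,\ x \in X).
  \end{equation}
  Such actions correspond to half-braidings of $X$ with the objects $V \in \Mod^L_{\fd}$, by the formula
  \begin{equation}
    \label{eq:half-braiding}
    \sigma_{V,X} : V \otimes X \to X \otimes V, \quad v \otimes x \mapsto v_{(1)} x \otimes v_{(0)}.
  \end{equation}
  These objects thus form the centralizer of $\Mod^L_{\fd}$ in $\Mod^H_{\fd}$, which is a tensor category.
  The action on a tensor product is $a(x \otimes y) = a_{(2)} x \otimes a_{(1)} y$.

  Let $\cC$ be the category of such objects $X$ equipped with a rational action of $K$ for which the $L$-action and the $H$-coaction are equivariant.
  It is a tensor category, and the forgetful functor to vector spaces is a fiber functor.

  Since $L$ is commutative, every $L$-comodule satisfies \eqref{eq:YD} with the trivial action of $L$.
  So $\Rep(\widetilde{G})$ is the full subcategory of $\cC$ consisting of the objects with trivial $L$-action and with coaction taking values in $L$.
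  It is closed under subobjects.
  For $V \in \Rep(\widetilde{G})$ and $X \in \cC$, the map \eqref{eq:half-braiding} is $H$-colinear by \eqref{eq:YD}, $L$-linear by the commutativity of $L$, and $K$-equivariant.
  It is natural and multiplicative in both variables, and it is the flip when $X \in \Rep(\widetilde{G})$.
  Hence $\Rep(\widetilde{G}) \to \cC$ is a central embedding, and so is its restriction to $\Rep(G)$.

  \medskip
  \underline{Step 3: a module without duals}.
  We make $L \otimes D$ an object of $\cC$ by letting $K$ act diagonally and setting
  \begin{equation*}
    a (b \otimes c) = a b \otimes c,
    \qquad
    b \otimes c \mapsto (b_{(2)} \otimes c_{(0)}) \otimes b_{(3)} c_{(1)} S(b_{(1)})
  \end{equation*}
  for $a, b \in L$ and $c \in D$.
  Regard $L$, with its regular coaction and the conjugation action of $K$, as the algebra of functions on $K \backslash \widetilde{G}$ in $\Rep(\widetilde{G})$.
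  The formula $(b \otimes c) \cdot a = b \otimes c a$ makes $L \otimes D$ a right module over this algebra in $\cC$.
  Indeed, it is clearly $L$-linear and $K$-equivariant, and it is $H$-colinear because the elements of $L$ commute with $S(b_{(1)})$.

  The algebra of functions on $\widetilde{G}$ in $\Ind(\Rep(\widetilde{G}))$ is $L \otimes \cO(K)$, where $\cO(K)$ is the algebra of functions on $G_r \backslash \widetilde{G}$.
  It is finite over its subalgebra $A$.
  Therefore
  \begin{equation*}
    M = L \otimes D \otimes \cO(K)
  \end{equation*}
  is an $A$-module in $\Ind(\cC)$ whose underlying $\cO(G)$-module is finitely generated.
  Since $\cO(G)$ is noetherian, $M$ is finitely presented in $\cA$.

  Suppose that $M$ has left and right duals.
  The fiber functor induces a monoidal functor from $\cA$ to the category of $\cO(G)$-bimodules.
  Hence $M$ is projective as an ordinary right $\cO(G)$-module.
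  On the other hand, the trivial summand of $D$ gives a direct summand of this module which is isomorphic to $\cO(K)$, with $\cO(G)$ acting by restriction of functions.
  This summand is the quotient of $\cO(G)$ by a non-zero nilpotent ideal, so it is not projective.
  This contradiction shows that $\cC_G$ is not rigid.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Exact sequences and the Frobenius property}

We recall \cite[Theorem 1.4]{SS}.
Suppose that the finitely generated objects of $\cA$ form a tensor category.
Then this category equals $\cC_G$, the sequence
\begin{equation}
  \label{eq:exact-seq}
  \Rep(G) \longrightarrow \cC \xrightarrow{\ F \ } \cC_G
\end{equation}
is exact in the sense of Brugui\`eres and Natale \cite{BN11}, and $\cC$ is Frobenius if and only if $\cO(G)$ is co-Frobenius and $\cC_G$ is Frobenius.

By Theorem~\ref{thm:length}, in characteristic zero every central embedding into a tensor category which is Frobenius or has moderate growth is the kernel of an exact sequence \eqref{eq:exact-seq}.
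Moreover, the criterion holds with no hypothesis on $\cC_G$:

\begin{theorem}
  \label{thm:Frobenius}
  Let $G$ be a reduced affine group scheme, and let $\Rep(G) \to \cC$ be a central embedding into a tensor category.
  Then the following are equivalent:
  \begin{enumerate}
  \item $\cC$ is Frobenius.
  \item $\cO(G)$ is co-Frobenius, and $\cC_G$ is a Frobenius tensor category.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Under (1), Theorem~\ref{thm:length}(a) shows that every $F(X)$ with $X \in \cC$ has finite length in $\cA$.
  Under (2), the same holds by Lemma~\ref{lem:exact-rigid}(a), since finitely generated submodules of $F(X)$ then lie in a category whose objects have finite length.
  In either case, the finitely generated objects of $\cA$ form the tensor category $\cC_G$, and the result just recalled applies.
\end{proof}

\subsection{A Clifford theorem}

The restriction of a simple representation to a normal subgroup is semisimple.
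The first part of the next theorem is the analogue for de-equivariantization.
The second part is a statement about $\cC$ alone.

\begin{theorem}
  \label{thm:Clifford}
  In the situation of Theorem~\ref{thm:length}, suppose that $G$ is algebraic, and let $X \in \cC$ be semisimple.
  Then $F(X)$ is semisimple.
  If $G$ is linearly reductive, then $V \otimes X$ is semisimple for every $V \in \Rep(G)$.
\end{theorem}
\begin{proof}
  The first assertion follows from Theorem~\ref{thm:length} and Lemma~\ref{lem:socle}.

  For the second, let $Y$ be a subobject of $Z = V \otimes X \cong X \otimes V$.
  By \eqref{eq:tensor-identity}, $F(Z)$ is a direct sum of copies of $F(X)$, so it is semisimple.
  The restriction map
  \begin{equation*}
    \Hom_{\cA}(F(Z), F(Y)) \to \Hom_{\cA}(F(Y), F(Y))
  \end{equation*}
  is thus a surjection of rational $G$-modules.
  Taking invariants, we find that $\Hom_{\cC}(Z, Y) \to \Hom_{\cC}(Y, Y)$ is surjective.
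  Hence $Y$ is a direct summand of $Z$.
\end{proof}

\subsection{Modularization}

An object of a braided tensor category is {\em transparent} if its double braiding with every object is the identity.
The transparent objects form the {\em M\"uger center}, which is closed under subobjects.
For ribbon fusion categories, the following construction is due to Brugui\`eres \cite{Bru00} and M\"uger \cite{Mug00}.

\begin{theorem}
  \label{thm:modularization}
  Let $\cC$ be a braided tensor category which is Frobenius or has moderate growth.
  Suppose that its M\"uger center is equivalent, as a symmetric tensor category, to $\Rep(G)$ with $G$ reduced.
  Then $\cC_G$ is a braided tensor category with trivial M\"uger center, and $F: \cC \to \cC_G$ is a braided tensor functor.
\end{theorem}
\begin{proof}
  The braiding makes $\Rep(G) \to \cC$ a central embedding, so $\cC_G$ is a tensor category by Theorem~\ref{thm:length}.
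  Since $A$ is transparent, the braiding of $\Ind(\cC)$ descends to $\otimes_A$, and $F$ is braided.

  Let $M \in \cC_G$ be transparent, and let $X \in \cC$.
  Under the isomorphism $M \otimes_A F(X) \cong M \otimes X$, the double braiding of $M$ and $F(X)$ in $\cC_G$ becomes that of $M$ and $X$ in $\Ind(\cC)$.
  Hence every subobject of $M$ which belongs to $\cC$ lies in $\Rep(G)$.
  Thus $M$ is a Hopf module over $\cO(G)$.
  By the fundamental theorem for Hopf modules, it is a direct sum of copies of $A$.
\end{proof}

\begin{remark}
  Two questions remain open.
  The first is whether the objects of $\cC_G$ have finite length for every tensor category $\cC$ when $G$ is reduced.
  The second is whether the failure of rigidity in Theorem~\ref{thm:dichotomy} can occur with $\cC$ Frobenius.
\end{remark}

\begin{thebibliography}{DGNO10}

\bibitem[AG03]{AG03}
S.~Arkhipov and D.~Gaitsgory.
\newblock Another realization of the category of modules over the small quantum group.
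\newblock {\em Adv. Math.}, 173(1):114--143, 2003.

\bibitem[BN11]{BN11}
A.~Brugui\`eres and S.~Natale.
\newblock Exact sequences of tensor categories.
\newblock {\em Int. Math. Res. Not. IMRN}, (24):5644--5705, 2011.

\bibitem[Bru00]{Bru00}
A.~Brugui\`eres.
\newblock Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3.
\newblock {\em Math. Ann.}, 316(2):215--236, 2000.

\bibitem[CSZ25]{CSZ25}
K.~Coulembier, M.~Stroi\'nski, and T.~Zorman.
\newblock Simple algebras and exact module categories.
\newblock {\tt arXiv:2501.06629}.

\bibitem[DEN18]{DEN18}
A.~Davydov, P.~Etingof, and D.~Nikshych.
\newblock Autoequivalences of tensor categories attached to quantum groups at roots of $1$.
\newblock {\tt arXiv:1703.06543}.

\bibitem[DGNO10]{DGNO10}
V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\newblock On braided fusion categories. {I}.
\newblock {\em Selecta Math. (N.S.)}, 16(1):1--119, 2010.

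\bibitem[EGNO15]{EGNO15}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\newblock {\em Tensor categories}, volume 205 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, Providence, RI, 2015.

\bibitem[GLO18]{GLO18}
A.~M. Gainutdinov, S.~Lentner, and T.~Ohrmann.
\newblock Modularization of small quantum groups.
\newblock {\tt arXiv:1809.02116}.

\bibitem[Kle74]{Kle74}
S.~L. Kleiman.
\newblock The transversality of a general translate.
\newblock {\em Compositio Math.}, 28:287--297, 1974.

\bibitem[MS08]{MS08}
E.~Miller and D.~E. Speyer.
\newblock A Kleiman--Bertini theorem for sheaf tensor products.
\newblock {\em J. Algebraic Geom.}, 17(2):335--340, 2008.

\bibitem[M\"ug00]{Mug00}
M.~M\"uger.
\newblock Galois theory for braided tensor categories and the modular closure.
\newblock {\em Adv. Math.}, 150(2):151--201, 2000.

\bibitem[Neg21]{Neg21}
C.~Negron.
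\newblock Log-modular quantum groups at even roots of unity and the quantum {F}robenius {I}.
\newblock {\em Comm. Math. Phys.}, 382(2):773--814, 2021.

\bibitem[Skr25]{Skr25}
S.~Skryabin.
\newblock Failure of flatness over finite-dimensional {H}opf subalgebras.
\newblock {\tt arXiv:2506.16292}.

\bibitem[SS]{SS}
T.~Shibata and K.~Shimizu.
\newblock Exact sequences of {F}robenius tensor categories.
\newblock {\tt arXiv:2303.14687}.

\bibitem[SS23]{SS23}
T.~Shibata and K.~Shimizu.
\newblock Nakayama functors for coalgebras and their applications for {F}robenius tensor categories.
\newblock {\em Adv. Math.}, 419, 2023.
\newblock {\tt arXiv:2110.08739}.

\bibitem[Tak72]{Tak72}
M.~Takeuchi.
\newblock A correspondence between {H}opf ideals and sub-{H}opf algebras.
\newblock {\em Manuscripta Math.}, 7:251--270, 1972.

\end{thebibliography}

\end{document}
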